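\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Failure of the Weyl law for positive Interior Transmission Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the positive interior transmission eigenvalues need not obey a Weyl law. Their counting function is known to be asymptotically at least the difference of the Weyl terms of the two media, while the sum of these terms counts all the complex eigenvalues. We find H\"older continuous refractive indices in a ball, arbitrarily close to a constant, for which the difference gives the lower limit and the sum gives the upper limit of the normalized counting function. In an arbitrary domain, the upper limit is at least the sum for a generic H\"older index. The Weyl law can fail in every star-shaped domain. It can also fail for infinitely smooth coefficients whose first derivatives jump at the boundary. The main tool is a small oscillating perturbation of the index which traps almost all waves in a long band of frequencies.
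\end{abstract}

\textbf{Key words:} interior transmission eigenvalues, counting function, Weyl formula, Morse index

\section{Introduction}

The far-field operator of an inhomogeneous medium can lose injectivity only at a positive interior transmission eigenvalue (ITE). These eigenvalues have to be avoided in sampling methods, and they can be extracted from scattering data, see the survey \cite{CV}. The ITE problem is not self-adjoint, so the positive eigenvalues are only a part of its spectrum. Lakshtanov and Vainberg \cite{LV} raised the question of the asymptotic behavior of their number and proved a lower bound of the Weyl type. We show that in general this number has no asymptotics.

Let us recall the problem. Let $\mathcal O\subset\mathbb R^d$, $d\geq2$, be a bounded domain with a $C^\infty$ boundary and outward normal $\nu$, and let $a,n$ be positive functions on $\overline{\mathcal O}$. A number $\lambda$ is an ITE if there is a non-trivial solution of
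\begin{equation}\label{ite}
\begin{cases}
\Delta u+\lambda u=0,\quad \nabla\cdot a\nabla v+\lambda nv=0, & x\in\mathcal O,\\
u=v,\quad \partial_\nu u=a\,\partial_\nu v, & x\in\partial\mathcal O.
\end{cases}
\end{equation}
For smooth coefficients we take $u,v\in H^2(\mathcal O)$. In the classical case $a\equiv1$, $n>1$, we allow $n$ to be merely continuous and require, as usual, that $u,v\in L^2(\mathcal O)$ and $v-u\in H^2_0(\mathcal O)$. The two definitions agree for smooth $n$.

Denote by $N_T(\lambda)$ the number of ITEs in $(0,\lambda]$, each counted with the dimension of the space of solutions of \eqref{ite}. Let $\omega_d$ be the volume of the unit ball, and put
\[
c_d=\frac{\omega_d}{(2\pi)^d},\qquad V_1=\operatorname{Vol}(\mathcal O),\qquad V_2=\int_{\mathcal O}\Big(\frac na\Big)^{d/2}dx,
\]
\[
\rho_-=\liminf_{\lambda\to\infty}\frac{N_T(\lambda)}{c_d\lambda^{d/2}},\qquad
\rho_+=\limsup_{\lambda\to\infty}\frac{N_T(\lambda)}{c_d\lambda^{d/2}}.
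\]
A Weyl law for the positive ITEs means that $\rho_-=\rho_+$. By \cite[Theorem 1.1]{LV},
\begin{equation}\label{LV}
\rho_-\geq|V_2-V_1|
\end{equation}
if $a,n$ are smooth, the ITEs are discrete, and either $a\neq1$ on $\partial\mathcal O$, or $a\equiv1$ and $n\neq1$ on $\partial\mathcal O$. The Weyl coefficient for all the complex ITEs of such non-degenerate smooth media is $V_1+V_2$ (see below).

Fix $0\leq\alpha<1/2$, and let $X^\alpha$ be the closure of $C^\infty(\overline{\mathcal O})$ in $C^\alpha(\overline{\mathcal O})$. A property is called \emph{generic} in an open subset of a Banach space if it holds on a countable intersection of dense open subsets. Our main result says that a single medium can attain both extreme values.

\begin{theorem}\label{th1}
Let $\mathcal O$ be the unit ball and $a\equiv1$. There are radial functions $n\in X^\alpha$, $n>1$, for which
\begin{equation}\label{main}
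\rho_-=V_2-V_1,\qquad \rho_+=V_2+V_1 .
\end{equation}
Moreover, \eqref{main} is generic in an open set of radial functions in $X^\alpha$ whose closure contains every constant greater than $1$.
\end{theorem}

The phenomenon is not caused by the symmetry of the ball.

\begin{theorem}\label{th2}
Let $a\equiv1$.
\begin{enumerate}
\item In every domain $\mathcal O$, the inequality $\rho_+\geq V_2+V_1$ is generic in the set $\{n\in X^\alpha: n>1\}$.
\item If $0\in\mathcal O$ and $x\cdot\nu\geq0$ on $\partial\mathcal O$, then there is $n\in X^\alpha$, $n>1$, such that $\rho_-=V_2-V_1<\rho_+$.
\end{enumerate}
\end{theorem}

Smoothness of the coefficients in $\overline{\mathcal O}$ is not enough to restore the Weyl law. In the next theorem $V_2=V_1$, so the two extreme values are $0$ and $2V_1$.

\begin{theorem}\label{th3}
Let $\mathcal O$ be the unit ball and $\varepsilon>0$. There is a positive radial function $a=n\in C^\infty(\overline{\mathcal O})$, with $a=1$ and $\partial_\nu a>0$ on $\partial\mathcal O$, such that the set of ITEs is discrete and
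\[
\rho_-\leq\varepsilon,\qquad \rho_+\geq2V_1-\varepsilon .
\]
\end{theorem}

The media in Theorems \ref{th1} and \ref{th2} jump at the boundary but are only H\"older continuous. The medium in Theorem \ref{th3} is smooth, but only its derivative jumps. We do not know whether the Weyl law can fail for a $C^\infty$ medium with a jump, which is the exact setting of \eqref{LV}. We also do not claim that the restriction $\alpha<1/2$ is sharp.

\textit{Some previous results on the complex ITEs.} The Weyl law with coefficient $V_1+V_2$ was proved for smooth media, under various non-degeneracy conditions at the boundary, in \cite{LV0}, \cite{Rob}, \cite{PV}. It was extended to $C^1$ coefficients in \cite{NN}. We do not use these results.

\textit{Some previous results on the positive ITEs.} Their existence was proved in \cite{PS}, \cite{CGH} by means of a fourth order quadratic form, which is also our starting point. A lower bound of order $\lambda^{d/2}$ was obtained in \cite{SS}. In \cite{LV2} each positive ITE is given a sign, which for a simple eigenvalue is the sign of $\int(u^2-nv^2)$, and a Weyl law is proved for the signed count. For the unsigned count, Pham and Stefanov \cite{PhS} showed that $\rho_\pm=|V_2-V_1|$ in a ball with $a\equiv1$ and constant $n$. Their observation that all the crossings have the same direction is the model for Step 4 below. If $a=n$ is a constant different from $1$, then all the ITEs are real and $\rho_\pm=V_1+V_2$ \cite[Remark 1]{LV2}. To our knowledge, no medium with $\rho_-<\rho_+$ was known.

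Three ideas in the proofs are borrowed from the theory of Schr\"odinger operators. These are the use of Baire's theorem to combine opposite spectral behaviors \cite{Simon}, averaging over a coupling constant, and trapping by resonant oscillations, which goes back to von Neumann and Wigner and is known in optics as a Bragg mirror.

\section{Proof of Theorems \ref{th1} and \ref{th2}}

We express the ITEs through the jumps of a Morse index. Each trapped mode of the medium produces an upward jump. The index itself is at most the difference of the two Weyl terms, so a large number of upward jumps forces a large number of downward jumps. On the other hand, for suitable smooth media all the jumps at high frequencies are upward. Baire's theorem combines the two situations.

Except in Lemma \ref{upper}, we assume in this section that $a\equiv1$, $n\in C(\overline{\mathcal O})$ and $n>1$. Functions are real-valued unless the spectral parameter is complex.

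\medskip
\textit{Step 1. Reduction to the Morse index.} For a constant $p>0$ and a function $q\in C(\overline{\mathcal O})$ with $q>p$, consider the form
\[
Q_{p,q}(w)=\int_{\mathcal O}\frac{(\Delta w+pw)(\Delta w+qw)}{q-p}\,dx,\qquad w\in H^2_0(\mathcal O).
\]
It is a compact perturbation of a coercive form. Put
\[
v=-\frac{(\Delta+p)w}{q-p},\qquad u=-\frac{(\Delta+q)w}{q-p},
\]
so that $w=v-u$. Then $w$ lies in the kernel of $Q_{p,q}$ if and only if $(\Delta+p)u=0$, and in this case $(\Delta+q)v=0$. Hence the kernel of $Q_{\lambda,\lambda n}$ is isomorphic to the space of solutions of \eqref{ite}. The variation of the form at a fixed $w$ is
\begin{equation}\label{var}
\delta Q_{p,q}(w)=\int_{\mathcal O}(u^2\,\delta p-v^2\,\delta q)\,dx .
\end{equation}

Let $m(p,q)$ be the negative index of $Q_{p,q}$, and let $\overline m(p,q)$ be this index plus the dimension of the kernel. By \eqref{var}, both are non-increasing in $p$ and non-decreasing in $q$. With respect to the uniform norm, $m$ is lower semicontinuous and $\overline m$ is upper semicontinuous.

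Let $N(q)$ be the negative index of $D_q(w)=\int(|\nabla w|^2-qw^2)$ on $H^1_0(\mathcal O)$. We have
\[
Q_{p,q}(w)=D_q(w)+\int\frac{(\Delta w+qw)^2}{q-p}.
\]
In particular $\overline m(p,q)\leq N(q+1)$. Further, for $w\in H^2_0$ and $\phi\in H^1_0$,
\[
D_q(w+\phi)=D_q(w)+D_p(\phi)-\int\big[2\phi(\Delta+q)w+(q-p)\phi^2\big]\leq Q_{p,q}(w)+D_p(\phi).
\]
Thus a negative subspace of $Q_{p,q}$ and a negative subspace of $D_p$ form a direct sum on which $D_q$ is negative. This gives $m(p,q)\leq N(q)-N(p)$. We write $m(\lambda)=m(\lambda,\lambda n)$ and $\overline m(\lambda)=\overline m(\lambda,\lambda n)$. The Weyl formula for the Dirichlet problem now yields
\begin{equation}\label{mup}
m(\lambda)\leq c_d(V_2-V_1)\lambda^{d/2}+o(\lambda^{d/2}).
\end{equation}

The family $\lambda Q_{\lambda,\lambda n}$ is a quadratic Fredholm pencil, and it is coercive at $\lambda=0$. Therefore the ITEs are discrete and $m(\lambda)=0$ for small $\lambda$. The function $m$ is constant between ITEs. At an ITE both of its one-sided limits lie in $[m(\lambda),\overline m(\lambda)]$, so the size of the jump is at most the multiplicity. Put
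\[
U(\Lambda;n)=\sup\sum_i\big[m(\lambda_i^+)-\overline m(\lambda_i^-)\big],
\]
where the supremum is over finite families of disjoint intervals $[\lambda_i^-,\lambda_i^+]\subset(0,\Lambda]$. This quantity is lower semicontinuous in $n$. It does not exceed the sum of the upward jumps of $m$ on $(0,\Lambda)$. The upward jumps minus the downward jumps add up to $m(\Lambda-0)$. Hence
\begin{equation}\label{NT}
N_T(\Lambda)\geq m(\Lambda),\qquad N_T(\Lambda)\geq2U(\Lambda;n)-m(\Lambda-0).
\end{equation}

\medskip
\textit{Step 2. Trapped modes produce upward jumps.} Let $P=-n^{-1}\Delta$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mathcal O,n\,dx)$. We say that a finite-dimensional space $G\subset H^2_0(\mathcal O)$ is \emph{trapped in} $[\mu_-,\mu_+]$ if
\begin{equation}\label{trap}
\langle(P-\mu_-)\phi,(P-\mu_+)\phi\rangle<0,\qquad 0\neq\phi\in G .
\end{equation}

\begin{lemma}\label{jump}
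If $G$ is trapped in $[\mu_-,\mu_+]$ and $0<p<\mu_-\min n$, then
\[
m(p,\mu_+n)\geq\overline m(p,\mu_-n)+\dim G.
\]
\end{lemma}

\textbf{Proof.} For $v\in L^2(\mathcal O)$ put
\[
\widetilde Q_q(w,v)=\int\big[(w-2v)(\Delta+p)w-(q-p)v^2\big].
\]
Then $Q_{p,q}(w)=\max_v\widetilde Q_q(w,v)$, and the maximum is attained at $v=-(\Delta+p)w/(q-p)$. Integration by parts gives, for $e,\phi\in H^2_0$ and $f\in L^2$,
\[
\widetilde Q_q(e+\phi,f+\phi)=\widetilde Q_q(e,f)-\int(2f+\phi)(\Delta+q)\phi .
\]
Let $E$ be a space of dimension $\overline m(p,\mu_-n)$ on which $Q_{p,\mu_-n}\leq0$, and let $\delta=\mu_+-\mu_-$. For $e\in E$ we have
\[
\widetilde Q_{\mu_+n}(e,f)=\widetilde Q_{\mu_-n}(e,f)-\delta\|f\|^2\leq-\delta\|f\|^2.
\]
Therefore, for $\phi\in G$,
\begin{align*}
\widetilde Q_{\mu_+n}(e+\phi,f+\phi)&\leq-\delta\|f\|^2-\langle2f+\phi,(\mu_+-P)\phi\rangle\\
&\leq\delta^{-1}\langle(P-\mu_-)\phi,(P-\mu_+)\phi\rangle .
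\end{align*}
Maximizing over $f$, we see that $Q_{p,\mu_+n}(e+\phi)<0$ if $\phi\neq0$. If $\phi=0$ and $e\neq0$, then $(\Delta+p)e\neq0$, since $e$ extends by zero to a compactly supported $H^2$ function. So the maximizing $f$ is not zero, and the first inequality gives the same conclusion. Thus the sum $E+G$ is direct, and the form is negative on it. \qed

\medskip
In Lemma \ref{jump} the parameter $p$ is frozen, while in the ITE problem it moves together with $\mu$. A slight change of the medium removes this difference.

\begin{lemma}\label{aver}
Let $1<n_1\leq n\leq n_2$, and let $\Lambda$ be large enough, depending on $n_1,n_2,\mathcal O$. Let $[\mu_i^-,\mu_i^+]\subset[\sqrt\Lambda,\Lambda]$ be finitely many disjoint intervals of total length at most $\Lambda^{-d}$, and let $G_i$ be trapped in them. Then there is $c\in[1,1+C\Lambda^{-d/2}]$, with $C=C(n_2,\mathcal O)$, such that $U(\Lambda;cn)\geq\sum_i\dim G_i$.
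\end{lemma}

\textbf{Proof.} The function $p\mapsto\overline m(p,\mu_i^-n)$ on $[\mu_i^-/2,\mu_i^+]$ is monotone, takes non-negative integer values, and is bounded by $C_1\Lambda^{d/2}$. So it has at most $C_1\Lambda^{d/2}$ points of discontinuity. A given point $p\geq1$ lies in $[\mu_i^-/c,\mu_i^+/c]$ for a set of $c$ of measure at most $\mu_i^+-\mu_i^-$. Hence, for all $c\in[1,2]$ outside a set of measure $C_1\Lambda^{-d/2}$, the $i$-th function is constant on $[\mu_i^-/c,\mu_i^+/c]$ for every $i$. For such $c$, Lemma \ref{jump} gives
\[
m(\mu_i^+/c,\mu_i^+n)\geq\overline m(\mu_i^+/c,\mu_i^-n)+\dim G_i=\overline m(\mu_i^-/c,\mu_i^-n)+\dim G_i .
\]
It remains to use the intervals $[\mu_i^-/c,\mu_i^+/c]$ in the definition of $U(\Lambda;cn)$. \qed

\medskip
\textit{Step 3. The upper limit.} Write $r=|x|$ and $B_R=\{r<R\}$. We treat three cases together. In each of them we specify a linear space $\mathcal S$ of smooth functions and a set $\Omega\subset\mathcal O$.
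\begin{itemize}
\item[(A)] $\mathcal O$ is arbitrary, $\mathcal S=C^\infty(\overline{\mathcal O})$, and $\Omega=\mathcal O$.
\item[(B)] $\mathcal O$ is the unit ball, $\mathcal S$ consists of the smooth radial functions, and $\Omega=\mathcal O$.
\item[(C)] $\mathcal O$ is star-shaped, $\Omega=B_{r_0}\Subset\mathcal O$, and $\mathcal S$ consists of the functions $cn_0+f$ with $c\in\mathbb R$ and radial $f\in C_0^\infty(\Omega)$. Here $n_0$ is a fixed smooth radial function.
\end{itemize}
Let $\mathcal U$ be an open subset of the closure of $\mathcal S$ in $X^\alpha$, such that $n>1$ for all $n\in\mathcal U$. We claim that, generically in $\mathcal U$,
\begin{equation}\label{sup}
\rho_+\geq2\int_\Omega n^{d/2}dx-(V_2-V_1).
\end{equation}
By \eqref{mup} and \eqref{NT}, this holds on the intersection of the open sets
\[
\mathcal A_s=\Big\{n\in\mathcal U:\ U(\Lambda;n)>\Big(c_d\int_\Omega n^{d/2}-\frac1s\Big)\Lambda^{d/2}\ \text{for some }\Lambda>s\Big\},\quad s\in\mathbb N.
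\]
So it is enough to approximate a given $n\in\mathcal S\cap\mathcal U$ by elements of $\mathcal A_s$.

In cases (B) and (C) we apply Lemma \ref{mmm} below to the ball $\Omega$, and then Lemma \ref{aver}. We get a function $c(n+f)\in\mathcal S\cap\mathcal A_s$ which is as close to $n$ as we wish.

In case (A) we first choose finitely many disjoint closed balls in $\mathcal O$, of radii at most $\delta$, which cover $\mathcal O$ up to a set of measure $\varepsilon$. Using cut-off functions, we change $n$ inside each ball so that it becomes equal to its central value on the concentric ball with $1-\varepsilon$ times the radius. The change is $O(\delta)$ and its gradient is $O(1/\varepsilon)$. Its $C^\alpha$ norm therefore tends to zero as $\delta\to0$ with $\varepsilon$ fixed. Now apply Lemma \ref{mmm} to the smaller balls, which cover $\mathcal O$ up to measure $O(\varepsilon)$, and then Lemma \ref{aver}.

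This proves \eqref{sup}. In case (A) it is the first statement of Theorem \ref{th2}.

\medskip
\textit{Step 4. Smooth media with only upward jumps.} We call a positive ITE \emph{definite} if $\int_{\mathcal O}(nv^2-u^2)>0$ for every non-trivial solution of \eqref{ite}. In cases (B) and (C) we will choose $\mathcal U$ so that
\begin{equation}\label{def}
\text{for each $n\in\mathcal S\cap\mathcal U$, all sufficiently large positive ITEs are definite.}
\end{equation}

Let $n$ be radial. Put $t=\log r$ and $h(t)=r^2n(r)$. Let $Y$ be a normalized spherical harmonic of degree $\ell$, and put $\kappa=\ell+d/2-1$. The function $v=r^{1-d/2}y(t)Y$ solves $\Delta v+\lambda nv=0$ if
\begin{equation}\label{ode}
y''+(\lambda h-\kappa^2)y=0,
\end{equation}
and $\int nv^2dx=\int hy^2dt$. We use only the solutions which are regular at the origin. For $n\equiv1$ we write $J$ in place of $y$. If $n$ is smooth, then
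\begin{equation}\label{E}
\mathcal E(T):=y'(T)^2+(\lambda h(T)-\kappa^2)y(T)^2=\lambda\int_{-\infty}^Th'y^2dt .
\end{equation}

Consider the following condition on $n$, $T$ and $\eta\geq0$: there is $t_1<T$ such that
\begin{equation}\label{T}
h>\eta^2\ \text{ on }[t_1,T],\qquad\int_{t_1}^T\frac{h\,dt}{\sqrt{h-\eta^2}}>\sqrt{h(T)-\eta^2}.
\end{equation}
This condition is open with respect to $\eta$ and the uniform norm of $n$. It holds for all $\eta^2<h(T)$ if
\begin{equation}\label{n0}
n=n_0:=\bar n(1-\delta r^2),
\end{equation}
where $\bar n>1$ and $\delta>0$ is so small that $n_0>1$ and $h'>0$ in $\overline{\mathcal O}\setminus\{0\}$. Indeed, $h'<2h$ in this case, and the integral of $h'/(2\sqrt{h-\eta^2})$ over the interval $\{t<T:\ h>\eta^2\}$ equals $\sqrt{h(T)-\eta^2}$.

Suppose that $n$ is smooth and \eqref{T} holds for all $\eta\in[0,\eta_1]$. Then, for large $\lambda$ and $y\not\equiv0$,
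\begin{equation}\label{wkb}
2\lambda\int_{-\infty}^Thy^2dt>\mathcal E(T)\qquad\text{if }\kappa\leq\eta_1\sqrt\lambda .
\end{equation}
To see this, put $\eta=\kappa/\sqrt\lambda$ and $\xi=\sqrt{\lambda h-\kappa^2}$. On $[t_1,T]$ we have the WKB formulas
\[
y=A\xi^{-1/2}(\cos\theta+o(1)),\qquad y'=-A\xi^{1/2}(\sin\theta+o(1)),\qquad\theta'=\xi.
\]
After division by $A^2\sqrt\lambda$, the quantities $2\lambda\int_{t_1}^Thy^2$ and $\mathcal E(T)$ differ by $o(1)$ from the two sides of \eqref{T}. The estimate is uniform in $\eta\in[0,\eta_1]$ by compactness.

\emph{Case} (B). Let $\mathcal U$ consist of those $n>1$ for which \eqref{T} holds with $T=0$ and all $\eta\in[0,1]$. This set is open and contains the functions \eqref{n0}. For a given $n\in\mathcal S\cap\mathcal U$, condition \eqref{T} holds on an interval $[0,\eta_1]$ with $\eta_1>1$. It is enough to check definiteness for separated solutions, that is, for pairs $J,y$ with the same Cauchy data at $t=0$.

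If $\kappa\leq\eta_1\sqrt\lambda$, then \eqref{E} for $n\equiv1$ and \eqref{wkb} give
\[
2\lambda\int_{-\infty}^0e^{2t}J^2dt=J'(0)^2+(\lambda-\kappa^2)J(0)^2\leq\mathcal E(0)<2\lambda\int_{-\infty}^0hy^2dt .
\]

If $\kappa^2\geq\lambda\max h$, then $J$ and $y$ have no zeros. This contradicts Green's formula $\int(h-e^{2t})Jy\,dt=0$. Hence
\begin{equation}\label{large}
\text{there are no ITEs $\lambda>0$ with }\kappa^2\geq\lambda\max h .
\end{equation}
This argument uses only the continuity of $n$ and the inequality $n>1$.

In the remaining range, consider a sequence of ITEs with $\lambda\to\infty$ and $\lambda/\kappa^2\to\beta\in(0,1)$, and let $J(0)=1$. The Riccati equation shows that $\sqrt{\kappa^2-\lambda}\leq J'/J\leq\kappa$. So $\kappa\int e^{2t}J^2$ is bounded. Along a subsequence, $y(s/\kappa)$ converges locally uniformly to a solution of
\[
z''=(1-\beta n(1))z,\qquad z(0)=1,\qquad z'(0)\geq\sqrt{1-\beta}.
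\]
Since $n(1)>1$, this solution is not in $L^2(-\infty,0)$. Thus $\kappa\int hy^2\to\infty$, and \eqref{def} follows.

\emph{Case} (C). Choose $r_0<r_1<r_2$ with $B_{r_2}\Subset\mathcal O$. Take $n_0$ as in \eqref{n0}, with $\bar n$ so close to $1$ that $n=n_0$ satisfies
\begin{equation}\label{gap}
\int_{B_{r_0}}n^{d/2}dx>V_2-V_1 .
\end{equation}
Put $T=\log r_2$, and choose $\eta_1$ with $r_1^2n_0(r_1)<\eta_1^2<r_2^2n_0(r_2)$. Let $\mathcal U$ be a neighborhood of $n_0$ in which $n>1$, inequality \eqref{gap} holds, $\max_{r\leq r_1}h<\eta_1^2$, and \eqref{T} holds for $\eta\in[0,\eta_1]$.

Let $n\in\mathcal S\cap\mathcal U$. Multiply the equation for $v$ by $2x\cdot\nabla v+(d-2)v$ and integrate. Do the same for $u$, and subtract. The boundary terms containing derivatives cancel, and we obtain the Rellich identity
\[
2\int_{\mathcal O}(nv^2-u^2)\,dx=\int_{\partial\mathcal O}(x\cdot\nu)(n-1)v^2dS-\int_{\mathcal O}rn'(r)v^2dx .
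\]
The boundary integral is non-negative, and $n'<0$ for $r\geq r_0$. In $B_{r_2}$ we expand $v$ in spherical harmonics and note that $-r^3n'=2h-h'$. So it is enough to show that
\[
\int_{-\infty}^T(2h-h')y^2dt>0
\]
for large $\lambda$, all $\kappa$ and $y\not\equiv0$. For $\kappa\leq\eta_1\sqrt\lambda$ this follows from \eqref{E} and \eqref{wkb}. For larger $\kappa$ we have $y'/y\geq c\kappa$ when $r\leq r_1$. Then the contribution of $r<r_0$ is exponentially smaller than the positive contribution of $r_0<r<r_1$. This proves \eqref{def}.

\medskip
\textit{Step 5. The lower limit.} Let $N_T^*(\lambda)\geq N_T(\lambda)$ count the ITEs in $(0,\lambda]$ with their algebraic multiplicities as eigenvalues of the pencil $\lambda Q_{\lambda,\lambda n}$. The total algebraic multiplicity inside a contour which avoids the spectrum is stable under small perturbations \cite{GS}. Hence $N_T^*(\Lambda)$ is upper semicontinuous in $n$ for each fixed $\Lambda$.

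At a definite ITE, the derivative of $Q_{\lambda,\lambda n}$ in $\lambda$ is negative on the kernel, by \eqref{var}. So there are no associated vectors, and $m$ jumps upward by the multiplicity. In cases (B) and (C) it follows from \eqref{def} that, for $n\in\mathcal S\cap\mathcal U$, the functions $N_T^*(\lambda)$, $N_T(\lambda)$ and $m(\lambda+0)$ differ by $O(1)$. Together with \eqref{mup} and \eqref{LV}, this gives
\begin{equation}\label{smooth}
N_T^*(\lambda)\sim m(\lambda)\sim c_d(V_2-V_1)\lambda^{d/2},\qquad n\in\mathcal S\cap\mathcal U .
\end{equation}
Therefore the open sets
\[
\Big\{n\in\mathcal U:\ N_T^*(\Lambda)<\Big(c_d(V_2-V_1)+\frac1s\Big)\Lambda^{d/2}\ \text{for some }\Lambda>s\Big\},\quad s\in\mathbb N,
\]
are dense. Thus $\rho_-\leq V_2-V_1$ generically in $\mathcal U$.

The opposite inequality holds for every $n\in\mathcal U$. Indeed, $n$ can be approximated by $\tilde n\in\mathcal S\cap\mathcal U$ with $\tilde n\leq n$. Then $N_T(\lambda)\geq m(\lambda,\lambda n)\geq m(\lambda,\lambda\tilde n)$, and \eqref{smooth} applies to $\tilde n$.

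So $\rho_-=V_2-V_1$ generically. In case (C), \eqref{sup} and \eqref{gap} complete the proof of Theorem \ref{th2}. In case (B), \eqref{sup} gives $\rho_+\geq V_1+V_2$, and only the reverse inequality is left.

\medskip
\textit{Step 6. An upper bound in the ball.} Let $a,n$ be radial and positive. Denote by $u_\ell(r,\lambda)$ and $v_\ell(r,\lambda)$ the radial factors of the regular solutions of the two equations in \eqref{ite}, normalized to be entire in $\lambda$. At $r=1$ put
\[
F_1=\frac{u_\ell'}{u_\ell},\qquad F_2=\frac{av_\ell'}{v_\ell},\qquad W_\ell=u_\ell v_\ell(F_2-F_1).
\]
The ITEs are the zeros of the functions $W_\ell$. Each zero is counted as many times as there are independent harmonics of degree $\ell$.

\begin{lemma}\label{upper}
Fix $C_0,\varepsilon>0$. Let $\ell\leq C_0K$ and $|F_1(-K^2)-F_2(-K^2)|\geq K^{-1}$. Then the number of zeros of $W_\ell$ in $(0,K^2]$ is at most $O(\log K)$ plus the number of zeros of $u_\ell(1,\lambda)v_\ell(1,\lambda)$ in $(0,(1+\varepsilon)^2K^2]$, counted with multiplicities.
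\end{lemma}

\textbf{Proof.} Put $\Phi_j(k)=-F_j(K^2k^2)/(Kk)$. By Green's formula, $F_j(\lambda)=A-\lambda B$, where $A\geq0$ and $B>0$ depend on $\lambda$. So $\Phi_j$ maps the upper half-plane into itself. The Dirichlet principle gives $|\Phi_j(i)|\leq C$. The functions
\[
\log|\Phi_1+i|,\qquad\log|\Phi_2+i|,\qquad-\log\frac{|\Phi_1-\Phi_2|}{2|\Phi_1+i||\Phi_2+i|}
\]
are non-negative and superharmonic in the upper half-plane, and they are $O(\log K)$ at $k=i$. By the Riesz representation, the integral of such a function over a fixed half-disc is bounded by a constant times its value at $i$. Using the symmetry $k\to\bar k$, we conclude that the $L^1$ norm of $\log|\Phi_1-\Phi_2|$ on a fixed disc is $O(\log K)$.

The Laplacian of $\log|\Phi_1-\Phi_2|$ is $2\pi$ times the counting measure of the zeros of $W_\ell(K^2k^2)$ minus that of the zeros of $k\,u_\ell v_\ell$. The latter zeros are real. It remains to apply this distribution to a test function $0\leq\varphi\leq1$ which equals $1$ on $[-1,1]$ and is supported in $|k|<1+\varepsilon$. \qed

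\medskip
Now let $a\equiv1$ and $n>1$. By \eqref{large}, only $\ell\leq C_0K$ contribute to $N_T(K^2)$. Let $v$ be the solution with $\lambda=-K^2$ and boundary value $Y$. Since $0\leq y'/y\leq CK$, we have $\int v^2\geq c/K$. The Dirichlet principle then gives
\[
F_2(-K^2)-F_1(-K^2)\geq K^2\int(n-1)v^2dx\geq cK.
\]
So Lemma \ref{upper} applies. Summing over the harmonics, we get
\[
N_T(K^2)\leq N\big((1+\varepsilon)^2K^2\big)+N\big((1+\varepsilon)^2K^2n\big)+O(K^{d-1}\log K).
\]
Hence $\rho_+\leq V_1+V_2$, and the proof of Theorem \ref{th1} is complete. \qed

\section{Proof of Theorem \ref{th3}}

Here the mechanism is different. Most of the ITEs will come in exponentially close pairs, and the sign of one integral will decide whether a pair is real.

\medskip
\textit{Step 1. The medium.} Fix a small $r_*\in(0,1/4)$. Let $\chi_j\geq0$, $j\geq0$, be non-zero smooth functions of $r$. We assume that they are supported in disjoint closed subintervals of $(0,r_*)$, each lying to the right of the preceding one. Put
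\[
g=\sum_{j\geq0}(-1)^j\varepsilon_j\chi_j,\qquad\varepsilon_j>0 .
\]
Let $b$ be the regular radial solution of $\Delta b=gb$. We take the $\varepsilon_j$ so small that the series converges in $C^\infty$, $|g|\leq1$, $b>0$ and $b'(1)>0$. This is possible because the last two inequalities hold for $g=\varepsilon_0\chi_0$. Further smallness conditions are imposed in Step 2. Normalize $b(1)=1$, and put
\[
a=n=b^2,\qquad\sigma=b'(1)>0.
\]

The function $bv$ satisfies $(\Delta+\lambda-g)(bv)=0$. We write $bv=r^{1-d/2}y(t)Y$, so that
\[
y''+\big((\lambda-g)e^{2t}-\kappa^2\big)y=0,
\]
and normalize $y=J$ near $t=-\infty$. Then, up to a non-zero factor,
\begin{equation}\label{W}
W_\ell=\omega-\sigma J(0)y(0),\qquad\omega=(Jy'-J'y)(0)=\int_{-\infty}^{\log r_*}ge^{2t}Jy\,dt .
\end{equation}

If $\lambda=-K^2$ and $K\to\infty$, then $J$ and $y$ are increasing, and they grow exponentially in $K$ between $r=r_*$ and $r=1$. Hence $F_2-F_1\to-\sigma$ uniformly in $\ell$. So $W_\ell\not\equiv0$, and Lemma \ref{upper} applies. If $\lambda\in\mathbb C$ is bounded and $\kappa\to\infty$, then $J$ and $y$ can be normalized to be $r^\kappa(1+o(1))$, and $W_\ell\to-\sigma$. Thus the set of ITEs is discrete.

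\medskip
\textit{Step 2. The sign of $\omega$.} Let $\lambda=k^2>0$, let $\kappa$ be large, and assume that
\begin{equation}\label{reg}
\kappa\geq3r_*k .
\end{equation}
For $r\leq2r_*$ we have $\kappa^2/4\leq\kappa^2-(\lambda-g)r^2\leq4\kappa^2$. Therefore $J$ and $y$ are positive there, and
\begin{equation}\label{log}
\kappa\leq(Jy)'/(Jy)\leq4\kappa,\qquad r\leq2r_* .
\end{equation}

We choose the $\varepsilon_j$ inductively. Suppose that $\varepsilon_0,\dots,\varepsilon_j$ are fixed. By the first inequality in \eqref{log}, there is $K_j>j$ with the following property. If $\kappa\geq3r_*K_j$ and $k\leq K_j$, then the contribution of $\chi_j$ to $\omega$ is more than four times the sum of the moduli of the preceding contributions. This choice does not depend on the later coefficients. By the second inequality in \eqref{log}, we can require the later coefficients to be so small that their total contribution is less than a quarter of that of $\chi_j$ when, in addition, $\kappa\leq2K_j$. Each coefficient is subject to finitely many such requirements. We obtain
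\begin{equation}\label{sign}
\operatorname{sgn}\omega=(-1)^j\qquad\text{for }3r_*K_j\leq\kappa\leq2K_j,\quad0<k\leq K_j .
\end{equation}

If $\kappa>2K_j$ and $k\leq K_j$, then \eqref{log} holds up to $r=1$. Hence $|\omega|\leq r_*^\kappa J(0)y(0)$, and $W_\ell\neq0$ for large $j$.

\medskip
\textit{Step 3. Counting the zeros.} We take $J=J_\kappa(kr)$ and use the following properties of the Bessel functions \cite{Olver}. The zeros of $J_\kappa$ and $Y_\kappa$ interlace, $|J_\kappa|\leq1$, and
\[
J_\kappa(k)^2+Y_\kappa(k)^2\geq\frac2{\pi k}\quad(\kappa\geq1/2),\qquad\lim_{\kappa\to\infty}\ \sup_{k>0}|J_\kappa(k)Y_\kappa(k)|=0 .
\]
For $r\geq r_*$ we have $y=AJ_\kappa(kr)+\frac\pi2\omega Y_\kappa(kr)$ with a constant $A$. Assume \eqref{reg}. By \eqref{log}, $|\omega|\leq2^{-\kappa}Jy$, where the right-hand side is taken at $r=2r_*$. At this point, therefore, $|\frac\pi2\omega Y_\kappa|\leq y/2$ and $AJ\geq y/2$. It follows that $A>0$ and $|\omega|\leq2^{1-\kappa}A$. Formula \eqref{W} becomes
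\[
W_\ell=\omega\Big(1-\frac{\pi\sigma}2J_\kappa(k)Y_\kappa(k)\Big)-\sigma AJ_\kappa(k)^2,
\]
and the expression in parentheses is positive for large $\kappa$.

Let $j$ be large and odd. By \eqref{sign}, $W_\ell<0$ on $(0,K_j^2]$ for $3r_*K_j\leq\kappa\leq2K_j$. So only the harmonics with $\kappa<3r_*K_j$ contribute to $N_T(K_j^2)$. There are at most $C(r_*K_j)^{d-1}$ of them. By Lemma \ref{upper}, each gives at most $CK_j$ eigenvalues, where $C$ does not depend on $r_*$. Thus $\rho_-\leq Cr_*^{d-1}$.

Let $j$ be large and even, and let $\kappa,k$ be as in \eqref{sign}. Then $W_\ell>0$ at the zeros of $J_\kappa(k)$. At the zeros of $Y_\kappa(k)$ we have
\[
W_\ell\leq A\Big(2^{1-\kappa}-\frac{2\sigma}{\pi k}\Big)<0,
\]
by \eqref{reg}. So there are at least two ITEs between consecutive zeros of $J_\kappa$ in $(0,K_j]$. The squares of these zeros, over all $\kappa$, are the Dirichlet eigenvalues of the ball. The harmonics with $\kappa<3r_*K_j$ account for at most $Cr_*^{d-1}K_j^d$ of them. Hence $\rho_+\geq2V_1-Cr_*^{d-1}$. It remains to choose $r_*$ small. \qed

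\section{The main technical lemma}

Recall that trapped spaces were defined in \eqref{trap}. The following statement was used in Step 3 of Section 2. It says that a perturbation which is small in $C^\alpha$ can trap almost all the modes of a ball with eigenvalues below $\Lambda$.

\begin{lemma}\label{mmm}
Let $\mathcal B\subset\mathcal O$ be a finite union of disjoint open balls. Let $n$ be smooth, positive, and radial in each ball with respect to its center. Let $0\leq\alpha<1/2$ and $\varepsilon>0$. Then for every large $\Lambda$ there exist
\begin{enumerate}
\item a function $f\in C_0^\infty(\mathcal B)$, radial in each ball, with $\|f\|_{C^\alpha}<\varepsilon$;
\item finitely many disjoint intervals in $[\sqrt\Lambda,\Lambda]$, of total length at most $\Lambda^{-d}$;
\item spaces $G_i\subset H^2_0(\mathcal B)$ which are trapped in these intervals for the index $n+f$, such that
\[
\sum_i\dim G_i\geq\Big(c_d\int_{\mathcal B}n^{d/2}dx-\varepsilon\Big)\Lambda^{d/2}.
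\]
\end{enumerate}
\end{lemma}

\textbf{Proof.} Put $K=\sqrt\Lambda$ and fix $\beta\in(\alpha,1/2)$. In a ball of radius $e^T$ we use the variables of \eqref{ode}, and we write $h_0=h(T)$. Let $\delta>0$ be small, and put
\[
I_1=[T-5\delta,T-4\delta],\qquad I_2=[T-3\delta,T-2\delta].
\]
First we change $h$ smoothly on $[T-6\delta,T-\delta]$ so that $h=h_0-\delta$ on $I_1$ and $h=h_0$ on $I_2$. This can be done with a change of size $O(\delta)$ whose derivative is $O(1)$. Its $C^\alpha$ norm is then $O(\delta^{1-\alpha})$. Next we add to $h$ the function
\[
K^{-\beta}\chi(t)\cos\psi(t),\qquad\psi(t)=\gamma K(t-t_0)^2 .
\]
Here $\chi\in C_0^\infty(I_2)$ equals $1$ on the middle third $[t_0,t_0+\delta/3]$ of $I_2$. The constant $\gamma$ is chosen so that $\psi'$ runs over $[0,3K\sqrt{h_0}]$ on this third. The $C^\alpha$ norm of the added function is $O(K^{\alpha-\beta})$. Let $f$ be the total change of $n$ in all the balls. It has the first property if $\delta$ is small and $K$ is large. From now on $h$, $P$ and the scalar product correspond to $n+f$.

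\medskip
\textit{Every wave meets a barrier.} Let $\delta\Lambda/2\leq\mu_0\leq\Lambda$ and $\kappa\leq CK$. We claim that there is an interval $I\subset I_1\cup I_2$, of length at least $cK^{-\beta}$, with the following property. If $|\mu-\mu_0|\leq1$ and $y$ solves \eqref{ode} with $\lambda=\mu$ and $\int hy^2dt=1$, then
\begin{equation}\label{small}
\int_I(y^2+y'^2)\,dt\leq K^C\exp(-cK^{1-2\beta}).
\end{equation}
The constants here may depend on $\delta$. Note that the equation gives $y^2+y'^2\leq K^C$ on $I_1\cup I_2$.

Suppose first that $\mu_0h_0-\kappa^2\leq\delta\mu_0/2$. On $I_1$ the equation has constant coefficients, and $\kappa^2-\mu h\geq cK^2$. So $y$ is a combination of two real exponentials with rates of order $K$, and \eqref{small} holds on the middle third of $I_1$.

Otherwise put $\xi=\sqrt{\mu h_0-\kappa^2}$, and let $\xi_0$ be its value at $\mu=\mu_0$. Then $cK\leq\xi_0\leq K\sqrt{h_0}$ and $\xi-\xi_0=O(1/K)$. There is a point $t_*$ with $\psi'(t_*)=2\xi_0$, and $\chi=1$ in a neighborhood of $t_*$ whose size does not depend on $K$. Put
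\[
b=\frac{\mu K^{-\beta}}{2\xi}\asymp K^{1-\beta},\qquad e(t)=\xi-\frac{\psi'(t)}2,\qquad\zeta=\exp\Big(-\frac{i\psi}2\Big)\Big(y-\frac{iy'}\xi\Big).
\]
If $c_1$ is small, then $|e|\leq b/8$ on the interval $I_*=\{|t-t_*|\leq c_1K^{-\beta}\}$. On $I_*$ equation \eqref{ode} takes the form
\[
\zeta'=ie(t)\zeta+ib\cos\psi\,\big(\zeta+\exp(-i\psi)\bar\zeta\,\big).
\]
Hence $|\zeta'|\leq Cb|\zeta|$ and
\[
(\operatorname{Im}\zeta^2)'=b|\zeta|^2+2e(t)\operatorname{Re}\zeta^2+b\big(2\cos\psi\operatorname{Re}\zeta^2+\cos2\psi\,|\zeta|^2\big).
\]
To remove the oscillating term we introduce
\[
H=\operatorname{Im}\zeta^2-\frac b{\psi'}\Big(2\sin\psi\operatorname{Re}\zeta^2+\frac12\sin2\psi\,|\zeta|^2\Big).
\]
On $I_*$ we have $\psi'\asymp K$ and $\psi''=O(K)$. Therefore, for large $K$,
\[
|H|\leq2|\zeta|^2,\qquad H'=b|\zeta|^2+2e(t)\operatorname{Re}\zeta^2+O(bK^{-\beta})|\zeta|^2\geq\frac b2|\zeta|^2\geq\frac b4|H| .
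\]
Thus $|H|$ grows at rate at least $b/4$ to the right of any point where $H>0$, and to the left of any point where $H<0$. Since $|H|\leq K^C$ on $I_*$, it follows that $|H|\leq K^C\exp(-cbK^{-\beta})$ on the middle half $I$ of $I_*$. Integrating the inequality $H'\geq\frac b2|\zeta|^2$ over $I$, we obtain \eqref{small}.

\medskip
\textit{Construction of the trapped spaces.} Consider $P$ in $\mathcal B$ with the Dirichlet condition. Choose an orthonormal basis of its eigenfunctions $v_j$, each supported in one ball and proportional to one element of a fixed orthonormal basis of spherical harmonics. Keep those whose eigenvalues $\mu_j$ lie in $[\delta\Lambda,\Lambda-1]$. They all have $\kappa\leq CK$. Since $|f|\leq C\delta$, the min-max principle and the Weyl formula show that their number $M$ satisfies
\begin{equation}\label{M}
\Big(c_d\int_{\mathcal B}n^{d/2}-C\delta\Big)\Lambda^{d/2}\leq M\leq C\Lambda^{d/2},
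\end{equation}
where $C$ does not depend on $\delta$. Put $\tau=\Lambda^{-2d}$. The required intervals are the connected components of $\bigcup_j[\mu_j-\tau,\mu_j+\tau]$. Their total length is at most $2M\tau\leq\Lambda^{-d}$.

Fix a component $[\mu_-,\mu_+]$, a ball, and a spherical harmonic, and consider the corresponding $v_j$. Take the interval $I$ from \eqref{small} with $\mu_0=\mu_-$. Let $0\leq\chi_I\leq1$ be a radial cut-off function which equals $1$ to the left of $I$ and $0$ to the right of $I$, with first and second derivatives bounded by a power of $K$. Put
\[
\phi_j=\chi_Iv_j\in H^2_0(\mathcal B),\qquad R_{jk}=\langle\phi_j,\phi_k\rangle.
\]
The matrix $R$ satisfies $0\leq R\leq1$. By \eqref{small}, $\|(P-\mu_j)\phi_j\|=O(K^{-\infty})$. Since $P$ is symmetric on $H^2_0$, this implies
\[
(\mu_j-\mu_k)R_{jk}=O(K^{-\infty}).
\]
Let $s_j=\big((\mu_j-\mu_-)(\mu_+-\mu_j)\big)^{1/2}$. Then $s_j\geq\tau$, and $(\mu_j-\mu_-)(\mu_+-\mu_k)$ differs from $s_js_k$ by $O(|\mu_j-\mu_k|)$. Consequently,
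\[
\langle(P-\mu_-)\phi_j,(P-\mu_+)\phi_k\rangle=-s_js_kR_{jk}+O(K^{-\infty}).
\]
For $\phi=\sum_jx_j\phi_j/s_j$, the left-hand side of \eqref{trap} is therefore at most
\[
-(Rx,x)+\theta|x|^2,\qquad\theta=O(K^{-\infty}).
\]
So \eqref{trap} holds on a space whose dimension is the number of eigenvalues of $R$ greater than $\theta$. As $0\leq R\leq1$, this number is at least $\sum_j(\|\phi_j\|^2-\theta)$.

Different balls and different harmonics are orthogonal with respect to the form in \eqref{trap}. We let $G_i$ be the sum of the spaces constructed for the $i$-th component. Let $S$ be the union of the shells $T-6\delta<t<T$, and note that $\chi_I=1$ in the rest of the ball. Then
\begin{equation}\label{dim}
\sum_i\dim G_i\geq M-\sum_j\int_S(n+f)v_j^2\,dx-1 .
\end{equation}
By the Nash inequality, the heat kernel of $P$ at time $1/\Lambda$ is bounded by $C\Lambda^{d/2}$, where $C$ depends only on the upper and lower bounds of $n+f$ \cite[Section 2.4]{Davies}. Hence $\sum_jv_j(x)^2\leq C\Lambda^{d/2}$, and the sum in \eqref{dim} is at most $C\delta\Lambda^{d/2}$. The lemma follows from \eqref{M} and \eqref{dim} if $\delta$ is small enough. \qed

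\begin{thebibliography}{99}

\bibitem{CGH} F. Cakoni, D. Gintides, H. Haddar, The existence of an infinite discrete set of transmission eigenvalues, SIAM J. Math. Anal. 42 (2010), 237--255.

\bibitem{CV} F. Cakoni, M. S. Vogelius, Transmission eigenvalues and non-scattering, arXiv:2602.06250.

\bibitem{Davies} E. B. Davies, Heat Kernels and Spectral Theory, Cambridge University Press, 1989.

\bibitem{GS} I. C. Gohberg, E. I. Sigal, An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e, Math. USSR-Sb. 13 (1971), 603--625.

\bibitem{LV0} E. Lakshtanov, B. Vainberg, Remarks on interior transmission eigenvalues, Weyl formula and branching billiards, J. Phys. A 45 (2012), 125202.

\bibitem{LV} E. Lakshtanov, B. Vainberg, Weyl type bound on positive interior transmission eigenvalues, Comm. Partial Differential Equations 39 (2014), 1729--1740.

\bibitem{LV2} E. Lakshtanov, B. Vainberg, Sharp Weyl law for signed counting function of positive interior transmission eigenvalues, SIAM J. Math. Anal. 47 (2015); arXiv:1401.6213.

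\bibitem{NN} H.-M. Nguyen, Q.-H. Nguyen, The Weyl law of transmission eigenvalues and the completeness of generalized transmission eigenfunctions, J. Funct. Anal. 281 (2021); arXiv:2008.08540.

\bibitem{Olver} F. W. J. Olver, Asymptotics and Special Functions, Academic Press, 1974.

\bibitem{PS} L. P\"aiv\"arinta, J. Sylvester, Transmission eigenvalues, SIAM J. Math. Anal. 40 (2008), 738--753.

\bibitem{PV} V. Petkov, G. Vodev, Asymptotics of the number of the interior transmission eigenvalues, J. Spectr. Theory 7 (2017), 1--31.

\bibitem{PhS} H. Pham, P. Stefanov, Weyl asymptotics of the transmission eigenvalues for a constant index of refraction, Inverse Probl. Imaging 8 (2014); arXiv:1309.3616.

\bibitem{Rob} L. Robbiano, Counting function for interior transmission eigenvalues, Math. Control Relat. Fields 6 (2016); arXiv:1310.6273.

\bibitem{SS} V. Serov, J. Sylvester, Transmission eigenvalues for degenerate and singular cases, Inverse Problems 28 (2012), 065004.

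\bibitem{Simon} B. Simon, Operators with singular continuous spectrum: I. General operators, Ann. of Math. 141 (1995), 131--145.

\end{thebibliography}

\end{document}
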